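# Type I Behavior, Vortex Binding and the Vortex Lattice in an SO(5) Model of High-$T_C$ Superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the states of least energy of the Ginzburg–Landau model derived from the $SO(5)$ theory of superconductivity and antiferromagnetism, in every degree and in an applied field, with no symmetry assumption. For large $\kappa$ their nature is decided by $k=\kappa\sqrt g$, where $g$ is the anisotropy. If $k^2\le 1-C\kappa^{-2}$ the material is of type I, however large $\kappa$ may be, and this is sharp up to the constant $C$. If $k<1$, vortices bind and there is a minimizer in every degree. If $k$ exceeds an absolute constant, only the degrees $0,\pm1$ have minimizers and flux enters continuously at the first critical field. Just above that field every ground state is an asymptotically triangular lattice of singly quantized vortices, whose cores are antiferromagnetic when $g$ is below the known instability threshold.

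## 1 Introduction

In the high-$T_C$ compounds superconductivity (SC) competes with antiferromagnetism (AF). Zhang [Z] proposed that the two order parameters are components of a single vector with an approximate $SO(5)$ symmetry. Arovas, Berlinsky, Kallin & Zhang [ABKZ] deduced that AF order should appear where SC is suppressed, and in particular in the core of a vortex. In non-dimensional form their free energy is
$$
E=\int_{\mathbb R^2} e,\qquad e=|(\nabla-iA)\psi|^2+|\nabla m|^2+B^2+g\kappa^2m^2+\frac{\kappa^2}{2}(1-|\psi|^2-m^2)^2 .
$$
Here $\psi$ is the SC order parameter, $B=\operatorname{curl}A$, and $m$ is the length of the Néel vector, whose direction may be taken constant when minimizing. We assume $0<g\le1$. The value $g=1$ gives the conventional theory, in which $m\equiv0$. In an applied field $H\ge0$ the relevant energy is $G_H=\int(e-2HB)$.

Alama, Bronsard & Giorgi [ABG] analysed the radially symmetric solutions. They proved that AF cores bifurcate from normal cores when $g$ crosses a threshold, which tends to $g^*_\infty\simeq0.2545$ as $\kappa\to\infty$. By analogy with conventional vortices, they expected only the degrees $\pm1$ to minimize energy. The symmetric ansatz cannot test this expectation. Nor can it tell whether vortices with AF cores are present in the state which the material adopts in a field. These are the questions we address.

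The answer depends on
$$k=\kappa\sqrt g,$$
the decay rate of AF order in units of the penetration depth. Let $E_N$ be the least energy in degree $N$, and let $H_{c1}$ be the field at which the Meissner state ceases to minimize $G_H$. We prove the following.

1. **Type I (Theorem 3.1).** If $k^2\le1-C_0\kappa^{-2}$ there is no mixed state. The material passes by a first order transition from the Meissner state to the bulk AF state. If $k^2>1-g/2$ there is a mixed state. So the boundary between the two types is $g\kappa^2=1-O(\kappa^{-2})$.

2. **Binding (Theorem 4.1).** If $\kappa\ge\kappa_0$ and $k<1$, then $E_N$ is strictly subadditive and is attained for every $N$. The expectation in [ABG] therefore fails at arbitrarily large $\kappa$. In the window $1-g/2<k^2<1$ there is a mixed state although vortices bind.

3. **Type II (Theorems 5.1 and 5.2).** If $k\ge k_0$ the expectation is correct: $E_N=|N|E_1$, the infimum is attained only for $|N|\le1$, and $H_{c1}=E_1/4\pi$. As $H\downarrow H_{c1}$ the vortices of every ground state form an asymptotically triangular lattice of spacing $|\log(H-H_{c1})|$. If $g<g_\infty^*$ and $k$ is large, every core is antiferromagnetic.

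The constants $C_0,\kappa_0,k_0$ are absolute. In particular the results are uniform as the $SO(5)$ symmetric point $g=0$ is approached. We do not decide what happens to $E_N$ for $1\le k<k_0$. We also do not prove that the cores are radially symmetric, or that the lattice is exactly periodic.

Type I behavior at large $\kappa$ was predicted by Juneau, MacKenzie, Vachon & Cline [JMVC], from a comparison of critical fields and from numerical solutions. For conventional vortices, stability was settled by Gustafson & Sigal [GS], and minimizers at large $\kappa$ were studied by Rivière [Ri]. Sigal & Tzaneteas [ST] constructed lattice solutions at weak fields. Sandier & Serfaty [SS] reduced the arrangement of vortices as $\kappa\to\infty$ to a Coulomb energy, for which triangular minimality has recently been announced [O]. Those works concern the model without AF order, and we do not use them.

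Our main tool is comparison with configurations in which a vortex has been inserted or removed. It is in the spirit of Lieb's separation argument for Coulomb systems (see [RS]). The inserted vortex is given an AF core, which makes the estimates independent of $g$. The removed vortex keeps its own core, so we never need to know the profile of that core. Section 3 adapts Schroers' Bogomolny bound for the gauged sigma model [Sc]. The analysis of the cores follows ideas of Sandier [Sa] and Brezis, Merle & Rivière [BMR]; the non-magnetic limit $g\to0$ is the model of Hang & Lin [HL].

In Section 2 we define ground states and derive their basic bounds. Sections 3, 4 and 5 treat the three regimes in turn. The technical estimates are collected in Section 6.

## 2 Ground states of the Ginzburg–Landau system

### 2.1 Preliminaries

For a configuration $u=(\psi,m,A)$ we write $\Psi=(\psi,m)$ and $\nabla_A\Psi=((\nabla-iA)\psi,\nabla m)$, and set
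$$
\rho=|\psi|,\quad \sigma=1-\rho^2,\quad \Lambda=1-|\Psi|^2,\quad \lambda=\kappa^2\Lambda,\quad j=\operatorname{Im}(\bar\psi\nabla_A\psi),\quad v=j/\rho^2 .
$$
Discs are denoted $D(x,r)$ and $D_R=D(0,R)$. The mean over $D_R$ is $\langle\cdot\rangle_R$, and $\nabla^\perp=(-\partial_2,\partial_1)$. Constants $C,c$ are absolute unless we say otherwise.

Away from the zeros of $\psi$ we have $\operatorname{curl}v=-B$ and
$$e=e_0(\rho,m)+\rho^2|v|^2+B^2,\qquad e_0=|\nabla\rho|^2+|\nabla m|^2+k^2m^2+\tfrac12\kappa^2\Lambda^2 .$$
There we describe configurations by the gauge invariant fields $\rho,m,v$. The *Meissner state* is $\rho=1$, $m=0$, $v=0$. A configuration is *compact* if it equals the Meissner state outside a disc. Replacing $m$ by $|m|$ and truncating $|\Psi|$ at $1$ do not increase the energy, so we always take $m\ge0$ and $|\Psi|\le1$.

Critical points solve
$$-\nabla_A^2\psi=\lambda\psi,\qquad -\Delta m+k^2m=\lambda m,\qquad j=-\nabla^\perp B. \tag{GL}$$
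It follows that
$$-\Delta\lambda+2\kappa^2|\Psi|^2\lambda=2\kappa^2(|\nabla_A\Psi|^2+k^2m^2), \tag{2.1}$$
and, where $\psi\ne0$,
$$\Delta\rho=\rho|v|^2-\lambda\rho,\qquad \operatorname{div}(\rho^{-2}\nabla B)=B. \tag{2.2}$$
Agmon's weighted energy estimate for the last equation shows that $B$ and $v$ decay at any exponential rate less than $\inf\rho$. In particular, a finite energy solution with $\rho\to1$ satisfies, for every $\varepsilon>0$,
$$\int_{|x|>R}(|v|^2+B^2)\le C_{u,\varepsilon}\,e^{-2(1-\varepsilon)R}\quad\text{for large }R. \tag{2.3}$$

**Lemma 2.1** *Let $\chi_1=\cos^2\vartheta$ and $\chi_2=\sin^2\vartheta$, where $\vartheta$ is a Lipschitz function and $\rho\ge\frac12$ wherever $0<\chi_1<1$. Put $\rho_i^2=1-\chi_i\sigma$ and $m_i^2=\chi_im^2$. Then*
$$e_0(\rho_1,m_1)+e_0(\rho_2,m_2)\le e_0(\rho,m)+C(\sigma^2+m^2)|\nabla\vartheta|^2 .$$

**Proof:** We have $\Lambda_i=\chi_i\Lambda$ and $\sum|\nabla m_i|^2=|\nabla m|^2+m^2|\nabla\vartheta|^2$. Since $\rho_i\ge\rho$,
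$$4\rho^2\sum|\nabla\rho_i|^2\le(1-2\chi_1\chi_2)|\nabla\sigma|^2+2\sigma|\nabla\chi_1||\nabla\sigma|+2\sigma^2|\nabla\chi_1|^2 .$$
Now use $|\nabla\chi_1|^2=4\chi_1\chi_2|\nabla\vartheta|^2$ and Young's inequality. ♢

Let $E_N$ be the infimum of $E$ over configurations with $|\psi|\to1$ at infinity and degree $N$. Lemma 2.1 and a cutoff of $v$ show that it suffices to use compact configurations, for which $\int B=2\pi N$. Hence $E_{M+N}\le E_M+E_N$ and $E_{-N}=E_N$. We define
$$H_{c1}=\inf_{N\ge1}\frac{E_N}{4\pi N}.$$
This is the largest $H$ for which $G_H\ge0$ on all compact configurations.

### 2.2 Ground states

Call $u$ *bounded* if $\nabla_A\Psi$ and $B$ are bounded.

**Definition 2.2** A *ground state* at field $H$ is a bounded solution of (GL) whose energy $G_H$ cannot be lowered by changing it inside a disc. The competitor need only agree with $u$ up to a gauge transformation defined outside the disc, so the flux may change.

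Every ground state satisfies
$$\int\lambda\varphi^2\le\int(|\nabla\varphi|^2+k^2\varphi^2),\qquad\varphi\in C_0^\infty(\mathbb R^2). \tag{2.4}$$
If $m>0$, this holds because $m$ is a positive solution of the associated equation. If $m\equiv0$, it is the second variation in $m$. The periodic lift of a minimizer on a torus satisfies (2.4) for the same reasons.

**Lemma 2.3** *If $u$ is a ground state and $u'$ is bounded, then $\langle e-2HB\rangle_R(u)\le\langle e-2HB\rangle_R(u')+O(1/R)$. If $H\le H_{c1}$, then $\langle e-2HB\rangle_R(u')\ge-O(1/R)$ for every bounded $u'$. If $H>H_{c1}$, every ground state has $\limsup\langle e-2HB\rangle_R<0$.*

**Proof:** Two bounded configurations can be joined across $D_{R+5}\setminus D_R$ at a cost $O(R)$. Indeed, cut both order parameters down to zero there. No phases then need to be matched, and the flux only has to be corrected modulo $2\pi$.

For the first claim join $u'$ to $u$. For the second join $u'$ to the Meissner state. For the third, apply the first to a periodic array of compact configurations with $G_H<0$. ♢

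The next lemma is proved in Section 6.1.

**Lemma 2.4** *Let $q\ge\max(1,k)$, and let $u$ be a bounded solution satisfying (2.4). Suppose $|p*B|\le C_*q^2$ for some probability density $p$ supported in $D_{1/q}$. Then $|\nabla_A\Psi|^2+|B|+\lambda\le Cq^2$, where $C$ depends only on $C_*$.*

### 2.3 Inserting vortices

**Proposition 2.5** *Let $q\ge\max(1,k)$ and $0\le H\le2q^2$. Then ground states exist, $E_1\le2\pi\log q+C$, and every ground state satisfies*
$$|\nabla_A\Psi|\le Cq,\qquad\lambda\le Cq^2, \tag{2.5}$$
$$|B-H|\le\tfrac12\log q+C, \tag{2.6}$$
$$|B(x)-B(y)|\le\log(2+q|x-y|)+C\quad\text{for }|x-y|\le2. \tag{2.7}$$

**Proof:** Let $(\sin\Theta\,e^{i\theta},\alpha)$ be a configuration of the conventional model with $0\le\Theta\le\pi/2$. Suppose that $\Theta=\pi/2$ and $\omega:=\nabla\theta-\alpha=0$ outside a disc, and put $b=\operatorname{curl}\alpha$. Define $u'$ by
$$\psi'=\psi\sin\Theta\,e^{i\theta},\qquad m'=(m^2+\rho^2\cos^2\Theta)^{1/2},\qquad A'=A+\alpha .$$
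This leaves $\Lambda$ unchanged. Moreover $|\nabla\rho'|^2+|\nabla m'|^2\le|\nabla\rho|^2+|\nabla m|^2+|\nabla\Theta|^2$. Using $j=-\nabla^\perp B$ and integrating by parts, we obtain
$$G_H(u')-G_H(u)\le\int\left(|\nabla\Theta|^2+k^2\cos^2\Theta+\sin^2\Theta\,|\omega|^2+b^2\right)+2\int(B-H)\mu', \tag{2.8}$$
where $\mu'=\operatorname{curl}(\sin^2\Theta\,\omega)+b$.

First insert one vortex at $x$. In polar coordinates about $x$, take $\Theta=\frac\pi2\min(1,qr)$ and $\omega=\pm\chi(r)r^{-1}e_\theta$, where $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. The first integral in (2.8) is at most $2\pi\log q+C$. Also $\mu'=\pm2\pi p(\cdot-x)$, with $p$ a radial probability density on $D_{1/q}$.

Applied to the Meissner state, this gives the bound on $E_1$. Applied to a ground state, it gives $|p*B-H|\le\frac12\log q+C$. Lemma 2.4 now yields (2.5). Since $|\nabla B|=|j|\le Cq$, we obtain (2.6), and also (2.7) when $q|x-y|\le4$.

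For larger $|x-y|$, insert a vortex at $x$ and an antivortex at $y$, with the same cores. Take $\alpha=0$, and let $\theta=\arg\frac{\cdot-x}{\cdot-y}$, cut off outside $D(x,2|x-y|)$. The first integral in (2.8) is at most $4\pi\log(q|x-y|)+C$. The second term is $4\pi(B(x)-B(y))+O(1)$. Exchanging $x$ and $y$ gives (2.7).

For existence, minimize $G_H$ on a square torus of side $L$ over line bundles of all degrees. The direct method applies. For large $L$ the arguments above give the same bounds for the minimizer. In local Coulomb gauges a subsequence therefore converges smoothly as $L\to\infty$. Any competitor for the limit can be patched to these minimizers at a cost $o(1)$, so the limit is a ground state. ♢

The last argument also shows that, for fixed $\kappa$ and $g$, limits of ground states are ground states.

## 3 Type I behavior at large $\kappa$

The bulk AF state is $\psi=0$, $m^2=1-g$, $B=H$. Its energy density is $e-2HB=H_c^2-H^2$, where
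$$H_c^2=k^2(1-g/2).$$

**Theorem 3.1** *There is an absolute constant $C_0$ with the following properties.*

(i) *If $k^2\le1-C_0\kappa^{-2}$, then $H_{c1}=H_c$, and as $R\to\infty$ every ground state satisfies*
$$\langle e\rangle_R\to0\ \text{ if }H<H_c,\qquad\langle|\psi|^2+(B-H)^2\rangle_R\to0\ \text{ if }H>H_c .$$

(ii) *If $k^2>1-g/2$, then $H_c<k^2$. For $H_c<H<k^2$ every ground state is mixed: $\liminf\langle|\psi|^2\rangle_R>0$ and $\liminf\langle B\rangle_R>0$.*

**Proof:** Write $V=k^2m^2+\frac12\kappa^2\Lambda^2$. Completing the square gives
$$V=H_c^2-k^2\rho^2+\tfrac12\kappa^2(\Lambda-g)^2. \tag{3.1}$$
By Lemma 2.3, every ground state has
$$\limsup\langle e-2HB\rangle_R\le\min(0,H_c^2-H^2). \tag{3.2}$$

(i) First let $H\le2$. Proposition 2.5 with $q=1$ gives $\Lambda\le C_1\kappa^{-2}$ for an absolute constant $C_1$. With $C_0=2C_1$ it follows that $|\Psi|^2\ge k\ge H_c$ everywhere. Write $m=|\Psi|\cos\Theta$, $\rho=|\Psi|\sin\Theta$ and $n=\cos\Theta\ge0$.

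The field $X=(1-n)v=j/(|\Psi|^2(1+n))$ is smooth and bounded, and
$$\operatorname{curl}X=\sin\Theta\,\nabla\Theta\wedge v-(1-n)B .$$
Therefore
$$|\nabla_A\Psi|^2\ge H_c(|\nabla\Theta|^2+\sin^2\Theta\,|v|^2)\ge2H_c(1-n)B+2H_c\operatorname{curl}X .$$
Minimizing $V=k^2n^2(1-\Lambda)+\frac12\kappa^2\Lambda^2$ over $\Lambda$ gives $V\ge k^2n^2(1-gn^2/2)\ge H_c^2n^2$. Adding these inequalities,
$$e-2H_cB\ge(B-H_cn)^2+2H_c\operatorname{curl}X. \tag{3.3}$$

The mean of $\operatorname{curl}X$ is $O(1/R)$. Up to such terms, (3.3) gives for $H<H_c$
$$e-2HB\ge(1-H/H_c)\,e,$$
and for $H>H_c$
$$e-2HB\ge H_c^2-H^2+(B-H+H_c(1-n))^2+2H_c(H-H_c)(1-n).$$
Since $\rho^2\le2(1-n)$, comparison with (3.2) proves both limits.

For $H>2$ we use (3.1) and the inequality $|\nabla_A\psi|^2\ge\rho^2B+\operatorname{curl}j$. They give
$$e-2HB\ge H_c^2-H^2+(B-H+\rho^2/2)^2+\rho^2(H-k^2-\rho^2/4)+\operatorname{curl}j,$$
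and we conclude in the same way. Finally, $H_{c1}=H_c$ follows from Lemma 2.3.

(ii) Take $B=H$, $m^2=1-g$ and $\psi=\varepsilon\psi_0$, where $\psi_0\not\equiv0$ is a periodic function in the lowest Landau level. By (3.1) the mean of $e-2HB$ is
$$H_c^2-H^2-\varepsilon^2(k^2-H)\langle|\psi_0|^2\rangle+O(\varepsilon^4).$$
So every ground state has $\limsup\langle e-2HB\rangle_R<H_c^2-H^2<0$. The claim follows from the pointwise bounds $e-2HB\ge H_c^2-H^2-k^2\rho^2$ and $e-2HB\ge-2HB$. ♢

## 4 Binding of vortices

When $k<1$ the AF tail of a vortex is longer than its magnetic tail. The attraction it produces then dominates at large distances.

**Theorem 4.1** *There is an absolute constant $\kappa_0$ such that, if $\kappa\ge\kappa_0$ and $k<1$, then $E_N$ is attained for every $N$ and*
$$E_{M+N}<E_M+E_N\qquad\text{for all }M,N\ne0 .$$
*In particular $H_{c1}<E_1/4\pi$.*

**Proof: Step 1: Gluing.** Let $u_1,u_2$ be finite energy solutions with $\rho_i\to1$, $m_i>0$ and degrees $N_1,N_2$. We claim that
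$$E_{N_1+N_2}<E(u_1)+E(u_2). \tag{4.1}$$
Center them at points $c_1,c_2$ a large distance $R$ apart. Let $\chi_i$ be a cutoff equal to $1$ on $D(c_i,R/2-1)$ and supported in $D(c_i,R/2)$. Set
$$\rho=\min(\rho_1,\rho_2),\qquad m=\max(m_1,m_2),\qquad v=\chi_1v_1+\chi_2v_2 .$$
Near the zeros of $\psi_i$ we keep $\psi_i$ and $A_i$. This defines a configuration of degree $N_1+N_2$.

We have $0\le\Lambda\le\max(\Lambda_1,\Lambda_2)$, and hence
$$e_0(\rho,m)\le e_0(\rho_1,m_1)+e_0(\rho_2,m_2)-k^2\min(m_1,m_2)^2 .$$
By (2.3), the cutoffs increase the current and field energies by $O(e^{-(1-\varepsilon)R})$.

On the other hand $-\Delta m_i+k^2m_i\ge0$. So $m_i$ is bounded below by a positive multiple of the Bessel function $K_0(k|x-c_i|)$ for $|x-c_i|\ge1$. A unit disc about the midpoint therefore gains at least a multiple of $e^{-kR}/R$. Choosing $\varepsilon<1-k$ and $R$ large proves (4.1).

**Step 2: Compactness.** Fix $N\ne0$. Let $u^L$ minimize $E$ in degree $N$ on the square torus of side $L$. Then $E(u^L)\le E_N+o(1)$.

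For large $L$ and any $x$, there is a point $y$ at distance more than $4$ from $x$ with $|p*B(y)|\le1$. Insert a vortex at one of these points and an antivortex at the other, as in (2.8) with $q=1$. The degree is unchanged, so $|p*B(x)|\le C$. Lemma 2.4 gives
$$|\nabla_A\Psi|+|B|\le C,\qquad\Lambda\le C\kappa^{-2},$$
with $C$ independent of $N$. We choose $\kappa_0$ so that $\Lambda\le\frac12$. Then $m^2\ge\frac12$ at every zero of $\psi$.

Each point with $\rho\le\frac12$ carries a fixed amount of energy in its neighborhood. So the set of such points is covered by a number of unit discs which is bounded as $L\to\infty$. Along a subsequence these discs form clusters of bounded diameter whose mutual distances diverge.

Centering at each cluster of nonzero degree, we obtain planar solutions $u_1,\dots,u_J$ with $\rho_i\to1$ and $m_i>0$. Their degrees sum to $N$, and $\sum E(u_i)\le E_N$. If $J\ge2$, then (4.1) and subadditivity give $E_N<\sum E(u_i)$, which is impossible. Thus $J=1$ and $u_1$ is a minimizer. Applying (4.1) to two such minimizers gives the strict inequality. ♢

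## 5 The type II regime

**Theorem 5.1** *There is an absolute constant $k_0$ such that, for $k\ge k_0$ and all $0<g\le1$:*

(i) *$E_N=|N|E_1$, and $E_N$ is attained if and only if $|N|\le1$.*

(ii) *$H_{c1}=E_1/4\pi$. For $H<H_{c1}$ the Meissner state is the only ground state. At $H=H_{c1}$ the only other ground states are the minimizers of degree one.*

**Theorem 5.2** *Let $k\ge k_0$, and let $u$ be a ground state with $H_{c1}<H\le H_{c1}+1$. There is a discrete set $Z$ such that the zeros of $\psi$ lie in disjoint discs $D(z,C/k)$, $z\in Z$, each of degree $+1$. Moreover:*

(i) *For fixed $\kappa,g$ and every $\varepsilon>0$, the following holds when $H-H_{c1}$ is small enough. With $a=|\log(H-H_{c1})|$, the points of $Z$ are at least $(1-\varepsilon)a$ apart, and*
$$\limsup_{R\to\infty}\left|\frac{\sqrt3\,a^2}{4\pi}\langle B\rangle_R-1\right|\le\varepsilon .$$
*All points $z\in Z$, except a proportion of upper limit at most $\varepsilon$, have six neighbors within $\varepsilon a$ of the vertices of a regular hexagon of side $a$ centered at $z$.*

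(ii) *For each $g_1<g_\infty^*$ there are $k_1,c_1>0$ such that, if $g\le g_1$ and $k\ge k_1$, then $m(z)\ge c_1$ for all $z\in Z$.*

Here, as in [ABG],
$$g_\infty^*=-\inf\frac{\int(|\nabla\varphi|^2-(1-f^2)\varphi^2)}{\int\varphi^2},$$
where $f(r)e^{i\theta}$ is the radial solution of $-\Delta\psi=(1-|\psi|^2)\psi$.

Throughout this section and Sections 6.2 and 6.3, $k$ is large and $u$ is a ground state with $0\le H\le E_1/4\pi+1$. We use Proposition 2.5 with $q=k$. It gives $H\le\frac12\log k+C$ and $|B|\le\log k+C$.

### 5.1 The cores

For a small absolute constant $\eta_0$, let
$$S=\{|\nabla_A\Psi|^2+k^2\sigma\ge\eta_0k^2\},\qquad t(x)=\operatorname{dist}(x,S),\qquad\tau=\min(t,1).$$
The following description is proved in Section 6.

**Proposition 5.3** (i) *For $x\notin S$,*
$$\sigma+m\le\frac{Ce^{-1.8t}}{k\tau},\qquad\left(\frac1{\tau^2}\int_{D(x,\tau/2)}|v|^2\right)^{1/2}\le\frac{C\log(2+k\tau)}{\tau}e^{-0.9t}. \tag{5.1}$$
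*If $S$ is bounded, $u$ has finite energy. If $S$ is empty, $u$ is the Meissner state.*

(ii) *There is an absolute constant $R_0$ and a set $Z\subset S$ such that $S\subset\bigcup_{z\in Z}D(z,R_0/k)$, and $\psi$ has degree $d_z=\pm1$ on each of these discs. If $\ell$ is the infimum of the distances between points of $Z$, then $k\ell\to\infty$ uniformly as $k\to\infty$.*

(iii) *The conclusion of Theorem 5.2(ii) holds.*

Let $\mu=-\Delta B+B=\operatorname{curl}j+B$. Then $|\mu|\le|\nabla_A\psi|^2+|B|\le Ck^2$, and $\mu=-\operatorname{curl}(\sigma v)$ off $S$. Let $s=\zeta\sigma v$, where the cutoff $\zeta$ vanishes on the discs $D(z,2R_0/k)$ and equals $1$ outside the discs $D(z,3R_0/k)$. Then
$$\mu=\sum_{z\in Z}\mu_z-\operatorname{curl}s,\qquad\operatorname{supp}\mu_z\subset\overline{D(z,3R_0/k)},\quad|\mu_z|\le Ck^2,\quad\int\mu_z=2\pi d_z. \tag{5.2}$$
By (5.1), in quadratic mean over $D(x,\tau/2)$,
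$$|s|\le C(k\tau)^{-1/2}\tau^{-1}e^{-2.7t}. \tag{5.3}$$

For $z\in Z$ define
$$w_z(x)=d_z(B(x)-B(z))+\log(2+k|x-z|)+C_2 .$$
By (2.7) we can fix $C_2$ so that $w_z\ge0$ on $D(z,2)$.

This bound is sharp on average. For $3R_0/k\le r\le\ell/2$, the mean $\bar B(r)$ over $\partial D(z,r)$ satisfies
$$-2\pi r\bar B'(r)=2\pi d_z-\int_{D(z,r)}B-\oint_{\partial D(z,r)}s\cdot dx .$$
We integrate this using (5.3), $|B|\le C\log k$, and $|\nabla B|\le Ck$ near $z$. The result is
$$\text{the mean of }w_z\text{ over }\partial D(z,r)\text{ is at most }C\quad\text{for }r\le\min(\ell/2,\,1/\log k). \tag{5.4}$$

### 5.2 Separation and sign of the vortices

**Lemma 5.4** *For large $k$ we have $\ell\ge1/\log k$, and $d_z=+1$ for all $z\in Z$.*

**Proof:** Suppose that $\ell<1/\log k$ along a sequence $k\to\infty$. Choose $z\in Z$ with another point of $Z$ within distance $2\ell$, and put $w(y)=w_z(z+\ell y)$.

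The rescaled points of $Z$ are $1$-separated. Along a subsequence they converge to $0$ and to further points $y_1,y_2,\dots$ with degrees $d_1,d_2,\dots$, and at least one $y_i$ exists. We have $\ell^2B\to0$ uniformly. By (5.3), $\ell s(z+\ell\,\cdot)\to0$ in $L^1_{loc}$.

On each disc, (5.2) thus writes $w$ as a harmonic function plus a potential which is bounded in $L^1$. Since $w\ge0$ and (5.4) holds, Harnack's inequality bounds the harmonic part locally. Hence a subsequence converges in $L^1_{loc}$ to $w_\infty\ge0$, with
$$-\Delta w_\infty=2\pi\sum_id_zd_i\,\delta_{y_i}\quad\text{in }\mathbb R^2 .$$
The mass at $0$ has been cancelled by the logarithm in $w_z$.

A negative coefficient would force $w_\infty\to-\infty$ at that point. So $w_\infty$ is a nonnegative, nonconstant superharmonic function in the plane. No such function exists, and the first claim follows.

Now let $r=1/(8\log k)$. Let $B^r=p_r*B$, where $p_r$ is a standard mollifier supported in $D_r$. By (5.2) and (5.3),
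$$-\Delta B^r+B^r=2\pi\sum_zd_z\,p_r(\cdot-z)+o(1)$$
uniformly. Within distance $2r$ of a point $z$ with $d_z=1$, the bounds (5.4), $w_z\ge0$ and (2.6) give
$$B^r\le B(z)-\log(kr)+C\le\log\log k+C .$$
By the maximum principle this bound holds in the whole plane.

At a point with $d_z=-1$ the same bounds would give
$$B^r(z)\ge B(z)+\log(kr)-C\ge\tfrac12\log k-\log\log k-C .$$
For large $k$ these two inequalities are incompatible. ♢

### 5.3 Removing a vortex

**Proposition 5.5** *For large $k$, if $Z$ has at least two points then*
$$4\pi H-E_1\ge K_0(\ell+1).$$
*If $Z$ is a single point, then $E_1\le E(u)\le4\pi H$.*

**Proof:** In the second case $u$ has finite energy and degree one. We cut it off at a large radius and compare it with the Meissner state.

In the first case choose $z\in Z$ with a neighbor at distance at most $\ell+1$. For $y\in Z$, let $\chi_y$ be a smooth cutoff of the form used in Lemma 2.1, equal to $1$ on $D(y,0.4\ell)$ and supported in $D(y,0.45\ell)$. Put
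$$\mu^y=\mu_y-\operatorname{curl}(\chi_ys),\qquad\chi_1=\chi_z,\qquad\chi_2=1-\chi_z .$$

**Step 1: Splitting.** Let $\mathcal K=K_0(|\cdot|)/2\pi$ be the kernel of $(-\Delta+1)^{-1}$. Define
$$B_1=\mathcal K*\mu^z,\qquad B_2=B-B_1,\qquad j_i=-\nabla^\perp B_i,\qquad v_i=j_i+\chi_i\sigma v,$$
and let $\rho_i,m_i$ be as in Lemma 2.1. Then $v_1+v_2=v$.

The identity $\operatorname{curl}v_1=-B_1$ holds outside the core at $z$. The identity $\operatorname{curl}v_2=-B_2$ holds outside the other cores, and in particular across the core at $z$. Near $z$ we have $\rho_1=\rho$ and $v_1=v-j_2$. Near the other cores we have $\rho_2=\rho$ and $v_2=v-j_1$.

These fields therefore define two configurations. The first, $u_1$, has degree one and finite energy, so $E(u_1)\ge E_1$. The second, $u_2$, is $u$ with the vortex at $z$ removed.

The difference between $u_2$ and $u$ decays exponentially. After a cutoff at large radius, minimality gives $\int(e(u)-e(u_2))\le2H\int B_1=4\pi H$.

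A direct expansion yields
$$\rho^2|v|^2-\sum_i\rho_i^2|v_i|^2=2j_1\cdot j_2+\sigma\sum_i\chi_i|v-v_i|^2-2\chi_1\chi_2\sigma^2|v|^2 .$$
Combining this with Lemma 2.1,
$$4\pi H\ge E_1+2I-C\int_{0.4\ell\le|x-z|\le0.45\ell}(\sigma^2+m^2)(\ell^{-2}+|v|^2), \tag{5.5}$$
where $I=\int(\nabla B_1\cdot\nabla B_2+B_1B_2)$. On this annulus $t\ge0.39\ell$. By (5.1) and Lemma 5.4, the last term is $O(k^{-1}e^{-1.3\ell})$.

**Step 2: The interaction.** Let $s_\infty=(1-\sum_y\chi_y)s$. Then
$$I=\sum_{y\ne z}\langle\mu^z,\mathcal K*\mu^y\rangle-\langle B_1,\operatorname{curl}s_\infty\rangle .$$
For $x\in\operatorname{supp}\chi_z$ and $x'\in\operatorname{supp}\chi_y$ we have $|x-x'|\ge|z-y|/10$. Hence $\mathcal K(x-x')$ and its first two derivatives are bounded by
$$C(\log k)^2e^{|x-z|+|x'-y|}K_0(|z-y|).$$
By (5.3), $\int\chi_y|s|e^{|x-y|}\,dx\le Ck^{-1/2}$. Using (5.2) and $d_y=d_z=1$, we conclude that
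$$\langle\mu^z,\mathcal K*\mu^y\rangle=2\pi K_0(|z-y|)\left(1+O(k^{-1/4})\right).$$
All these terms are positive, and one of them is at least $\pi K_0(\ell+1)$.

It remains to estimate the last term of $I$. By (5.2) and (5.3), the $L^2$ norms of $\nabla B_1$ on the unit squares of a grid sum to at most $C\log k$. On the support of $s_\infty$ we have $t\ge0.39\ell$. So the $L^2$ norm of $s_\infty$ on any unit square is at most $Ck^{-1/3}e^{-1.05\ell}$. The last term is therefore $O(k^{-1/4}e^{-1.05\ell})$.

Since $K_0(\ell+1)\ge ce^{-\ell}(1+\ell)^{-1/2}$, both errors are negligible for large $k$, uniformly in $\ell$. The proposition now follows from (5.5). ♢

### 5.4 Proofs of the theorems

**Proof of Theorem 5.1:** If $H<E_1/4\pi$, Proposition 5.5 forces $Z=\emptyset$, so every ground state is the Meissner state. By Lemma 2.3, $H_{c1}\ge E_1/4\pi$. The reverse inequality holds by definition. Together with subadditivity, this gives $E_N=|N|E_1$.

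At $H=H_{c1}$, Proposition 5.5 shows that a ground state is either the Meissner state or a minimizer of degree one. Conversely, let $u$ be a minimizer of degree $N\ge1$. It is bounded by elliptic regularity. It is a ground state at $H_{c1}$, because $E_{N'}\ge4\pi H_{c1}N'$ for all $N'$, with equality for $N'=N$. Hence $N=1$.

Finally, for $H>H_{c1}$ a ground state has $S\ne\emptyset$. Translate a point of $S$ to the origin and let $H\downarrow H_{c1}$. The limit is a ground state other than the Meissner state, so $E_1$ is attained. ♢

**Proof of Theorem 5.2:** The first assertion and (ii) are contained in Proposition 5.3 and Lemma 5.4. To prove (i), let $\nu=4\pi(H-H_{c1})$ and fix a small $\delta>0$. Proposition 5.5 gives $\ell\ge(1-\delta)a$ for small $\nu$.

Cut off a minimizer of degree one at radius $(1+3\delta)a/2$. By Lemma 2.1, (2.3) and (5.1), the result is a compact configuration of energy $E_1+O(e^{-(1+\delta)a})=E_1+o(\nu)$. Place copies of it on a triangular lattice of spacing $(1+3\delta)a$. Lemma 2.3 gives
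$$\limsup\langle e-2HB\rangle_R\le-\frac{2\nu(1-o(1))}{\sqrt3(1+3\delta)^2a^2}.$$
The same lemma, applied at the field $H_{c1}$, gives
$$\langle e-2HB\rangle_R\ge-\frac{\nu}{2\pi}\langle B\rangle_R-O(1/R).$$
By (5.2), $\int_{D_R}B=2\pi\,\#(Z\cap D_R)+O(R)$. So the lower density of $Z$ is at least $(1-C\delta)\,2/(\sqrt3a^2)$.

We now use the classical form of Thue's theorem [FT]. In an $l$-separated set, the part of a Voronoi cell within distance $l$ of its center has area at least $\frac{\sqrt3}2l^2$. Equality holds only if the center has six neighbors forming a regular hexagon of side $l$.

With $l=(1-\delta)a$ this gives the matching upper bound for the density, and hence the estimate for $\langle B\rangle_R$. It also shows that the mean excess area of the cells is $O(\delta)a^2$. By compactness, a small excess forces the six neighbors to be close to such a hexagon. Choosing $\delta$ small in terms of $\varepsilon$ completes the proof. ♢

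## 6 Estimates

### 6.1 The gradient bound

**Proof of Lemma 2.4:** Let $M^2=\sup(|\nabla_A\Psi|^2+|B|+\lambda)$, and suppose that $M/q\to\infty$ along a sequence. Since $|\nabla B|\le M$, we have $|B|\le C_*q^2+M/q=o(M^2)$.

Rescale lengths by $M$ about a point where the supremum is almost attained. In the new variables $k\to0$ and $B\to0$, while $\lambda\le1$ and $|\nabla_A\Psi|\le1$. In a Coulomb gauge, $\Psi$ converges in $C^1_{loc}$ along a subsequence.

Taking logarithmic cutoffs in (2.4) shows that $\lambda\to0$ in $L^1_{loc}$. So the limit of $\Psi$ is harmonic and bounded, hence constant. Thus $\nabla_A\Psi\to0$ locally uniformly.

If the rescaled $\kappa$ stays bounded, then $\lambda=\kappa^2\Lambda$ is equicontinuous, and $\lambda(0)\to0$. If it tends to infinity, then $|\Psi|\to1$, and the maximum principle applied to (2.1) on the unit disc again gives $\lambda(0)\to0$. In both cases we contradict the choice of the base point. ♢

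### 6.2 Away from the cores

**Proof of Proposition 5.3(i):** Off $S$ we have $\rho^2\ge1-\eta_0$, and the right side of (2.1) is at most $2\kappa^2\eta_0k^2$. Recall that $\kappa\ge k$ and $\lambda\le Ck^2$. If $\eta_0$ is small, the maximum principle gives $\lambda\le k^2/2$ wherever $kt\ge C$. There $-\Delta m+\frac12k^2m\le0$, and so $m\le Ce^{-ckt}$.

Next consider the equation $\operatorname{div}(\rho^{-2}\nabla B)=B$ on $D(x,t)$. Its coefficient is uniformly close to $1$. For $\eta_0$ small, Meyers' interior estimate [Me] therefore holds with exponent $8$.

By (2.6) and (2.7), the quantity $\operatorname{osc}B+\tau^2\sup|B|$ on $D(x,\tau)$ is at most $C\log(2+k\tau)$. For $t\ge2$, Agmon's estimate on $D(x,t)$ bounds the $L^2$ norm of $B$ on $D(x,1)$ by $C(\log k)e^{-0.9t}$. In all cases we obtain
$$\left(\frac1{\tau^2}\int_{D(x,\tau/2)}|v|^8\right)^{1/8}\le\frac{C\log(2+k\tau)}\tau e^{-0.9t}. \tag{6.1}$$

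Finally $\lambda\ge k^2\Lambda=k^2(\sigma-m^2)$. So (2.2) gives, off $S$,
$$(-\Delta+k^2)(1-\rho)\le|v|^2+k^2m^2. \tag{6.2}$$
Comparison on $D(x,t/2)$ yields
$$1-\rho(x)\le\int_{D(x,t/2)}\mathcal K(k(x-y))\,(|v|^2+k^2m^2)\,dy+Ce^{-ckt}.$$
The $L^{4/3}$ norm of $\mathcal K(k\,\cdot)$ is $Ck^{-3/2}$. By Hölder's inequality and (6.1), the contribution of $|v|^2$ from $D(x,\tau/2)$ is at most
$$C(k\tau)^{-3/2}\log^2(2+k\tau)\,e^{-1.8t}.$$
The remaining terms are smaller, because the kernel and $m$ decay at a rate proportional to $k$. This proves (5.1).

Caccioppoli's inequality for (6.2) and for $m$ bounds $\nabla\rho$ and $\nabla m$ by the same exponentially decaying quantities. Also $0\le\Lambda\le\sigma$. This gives the last two assertions. ♢

### 6.3 The structure of a core

**Proof of Proposition 5.3(ii) and (iii):** Take ground states with $k\to\infty$, and rescale lengths by $k$ about arbitrary points. By (2.5) and (2.6), in a Coulomb gauge $A\to0$, and $\Psi$ converges in $C^1_{loc}$ along a subsequence.

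We may assume that $g$ converges to a limit in $[0,1]$, still called $g$. The function $\lambda/k^2$ converges locally uniformly; when the limit $g$ is zero this follows from (2.1). After subtracting a constant, $B$ converges to a function $h$. The limits satisfy
$$-\Delta\psi=\lambda\psi,\qquad-\Delta m+m=\lambda m,\qquad|\Psi|^2=1-g\lambda,\qquad j=-\nabla^\perp h,$$
$$|h(x)-h(y)|\le\log(2+|x-y|)+C, \tag{6.3}$$
together with (2.4) for $k=1$. Their energy density is $|\nabla\Psi|^2+W$, where $W=m^2+\frac12g\lambda^2$. Note that $\sigma^2\le4W$.

Let $\mathcal C$ be the class of all such limits. It is compact, and closed under translations and local limits.

If $W\equiv0$, then $|\psi|=1$ and $h$ is harmonic. By (6.3), $h$ is constant, and so is $\Psi$. We call such an element *trivial*.

**Step 1: An energy inequality.** For $\Psi\in\mathcal C$, let $F(R)$ be the energy in $D_R$. We claim that
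$$F(R)\le C\,T\log R,\qquad T=\sqrt{RF'(R)}+F'(R)+1,\qquad R\ge10. \tag{6.4}$$
It suffices to construct a competitor in $D_R$ for the rescaled ground states, keeping $A$ fixed, and then pass to the limit.

Divide $\partial D_R$ by points $x_i$ into arcs of length between $1$ and $2$. Let $\delta_i\le\pi$ be the angle between $\psi(x_i)$ and $\psi(x_{i+1})$, choosing arguments arbitrarily at zeros. Then
$$\delta_i\le C\left(|\psi(x_{i+1})-\psi(x_i)|+\sigma(x_i)^2+\sigma(x_{i+1})^2\right),$$
and so $\sum\delta_i\le CT$.

Let $\theta_i$ be the argument of $\psi(x_i)$ in $[\beta,\beta+2\pi)$. The average of $|\theta_{i+1}-\theta_i|$ over $\beta\in[0,2\pi)$ is at most $2\delta_i$. So for some $\beta$, the piecewise linear interpolant $\theta$ satisfies $|\theta|\le4\pi$ and
$$\oint\left(|\theta'|+|\theta'|^2+|\Psi-(e^{i\theta},0)|^2\right)\le CT .$$

Join $\Psi$ to $(e^{i\theta},0)$ across $D_R\setminus D_{R-1}$ at a cost $CT$, as follows. If $g$ is bounded below by a fixed constant, interpolate linearly. Otherwise $|\Psi|^2\ge\frac12$ by (2.5). In that case interpolate $|\Psi|$ linearly, and interpolate $\Psi/|\Psi|$ linearly in stereographic coordinates on the hemisphere $m\ge0$.

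Inside $D_{R-1}$, extend $\theta$ harmonically. We have $\oint|\theta(\cdot+r)-\theta|^2\le CT\min(r^2,r)$. So the squared $H^{1/2}$ seminorm of $\theta$ is at most $CT\log R$, which proves (6.4).

**Step 2: Finite potential energy.** Since $F\le CR^2$, applying (6.4) at a suitable radius in $[R,2R]$ gives $F\le CR\log R$. Using (6.4) again, there is $c>0$ such that
$$F'\ge\frac{cF^2}{R\log^2R}\qquad\text{wherever }F\ge c^{-1}\log R .$$
Suppose $F(R_1)\ge2c^{-1}\log R_1$ for some $R_1\ge10$. Integration then gives
$$\frac1{F(R)}\le\frac c{\log R}-\frac c{2\log R_1}\qquad\text{for all }R\ge R_1,$$
which is absurd for large $R$. Hence $F\le C\log R$.

The Pohozaev identity
$$2\int_{D_R}W=R\oint_{\partial D_R}\left(|\partial_{\rm tan}\Psi|^2-|\partial_r\Psi|^2+W\right) \tag{6.5}$$
now gives $\int W<\infty$. All limits of translates of $\Psi$ at infinity are therefore trivial. So the set
$$S_\Psi=\{|\nabla\Psi|^2+\sigma\ge\eta_0\}$$
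is bounded.

**Step 3: Quantization.** Let $d$ be the degree of $\psi$ at infinity. Passing to the limit in (5.1), we find for large $r=|x|$ that $\sigma+m=O(r^{-1})$. We also find that $v=O(r^{-1}\log r)$ in quadratic mean over dyadic annuli.

As in (5.2), $-\Delta h=\mu_0-\operatorname{curl}s$. Here $\mu_0$ is bounded, has compact support and has mass $2\pi d$, while $s=O(r^{-3/2})$ in the same mean. Represent $\nabla h$ by the Newtonian kernel. There is no harmonic remainder, because the means of $\nabla h$ tend to zero. The $L^2$ boundedness of singular integrals gives
$$\nabla h=-d\,\frac x{|x|^2}+O(r^{-3/2})$$
in quadratic mean. Comparison with (6.3) shows that $|d|\le1$.

By Caccioppoli's inequality for (6.2) and for $m$, the integral of $|\nabla\rho|^2+|\nabla m|^2$ over dyadic annuli tends to zero. Averaging (6.5) over $[R,2R]$ and letting $R\to\infty$, we obtain $\int W=\pi d^2$. Thus every nontrivial element of $\mathcal C$ has
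$$d=\pm1,\qquad\int W=\pi .$$

**Step 4: Conclusion.** The sets $S_\Psi$, $\Psi\in\mathcal C$, have uniformly bounded diameter. Otherwise a sequence in $\mathcal C$ would have two nontrivial limits about centers whose distance diverges. Its elements would then have $\int W\ge2\pi-o(1)$, contrary to Step 3.

Let $R_0-1$ be a bound for this diameter. By compactness, for every $R$ and all sufficiently large $k$, two points of $S$ within distance $R/k$ are in fact within distance $R_0/k$. So $S$ splits into clusters of diameter less than $R_0/k$, more than $R/k$ apart, each of degree $\pm1$. Choosing one point from each cluster gives $Z$, and proves (ii).

If (iii) failed, there would be a nontrivial $\Psi\in\mathcal C$ with $g\le g_1$ and $m(0)=0$. By the strong maximum principle $m\equiv0$. Then $g>0$, since otherwise $W\equiv0$.

After rescaling by $\sqrt g$, the function $\psi$ solves $-\Delta\psi=(1-|\psi|^2)\psi$. It has degree $\pm1$, and $\int(1-|\psi|^2)^2<\infty$. Mironescu's theorem [Mi] states that such a solution equals $f(r)e^{\pm i\theta}$, up to a translation and a constant phase. Inequality (2.4) now reads
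$$\int(1-f^2)\varphi^2\le\int(|\nabla\varphi|^2+g\varphi^2).$$
This says that $g\ge g_\infty^*$, contradicting $g\le g_1$. ♢

## References

[ABG] S. Alama, L. Bronsard, T. Giorgi, *Vortex structures for an SO(5) model of high-$T_C$ superconductivity and antiferromagnetism*, arXiv:math/9903127.

[ABKZ] D. Arovas, A. J. Berlinsky, C. Kallin, S.-C. Zhang, *Superconducting vortex with antiferromagnetic core*, Phys. Rev. Lett. 79 (1997).

[BMR] H. Brezis, F. Merle, T. Rivière, *Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$*, Arch. Rational Mech. Anal. 126 (1994).

[FT] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*, Springer, 1953.

[GS] S. Gustafson, I. M. Sigal, *The stability of magnetic vortices*, Comm. Math. Phys. 212 (2000).

[HL] F. B. Hang, F. H. Lin, *Static theory for planar ferromagnets and antiferromagnets*, Acta Math. Sin. 17 (2001).

[JMVC] M. Juneau, R. MacKenzie, M.-A. Vachon, J. M. Cline, *Vortex lattice stability in the SO(5) model*, arXiv:cond-mat/0106172.

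[Me] N. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[Mi] P. Mironescu, *Les minimiseurs locaux pour l'équation de Ginzburg–Landau sont à symétrie radiale*, C. R. Acad. Sci. Paris 323 (1996).

[O] OpenAI, *Triangular minimality for planar Coulomb renormalized energy*, preprint, 2026.

[Ri] T. Rivière, *Towards Jaffe and Taubes conjectures in the strongly repulsive limit*, Manuscripta Math. 108 (2002).

[RS] S. Rota Nodari, S. Serfaty, *Renormalized energy equidistribution and local charge balance in 2D Coulomb systems*, Int. Math. Res. Not. (2015).

[Sa] E. Sandier, *Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$*, Proc. Roy. Soc. Edinburgh A 128 (1998).

[Sc] B. J. Schroers, *Bogomol'nyi solitons in a gauged O(3) sigma model*, Phys. Lett. B 356 (1995).

[SS] E. Sandier, S. Serfaty, *From the Ginzburg–Landau model to vortex lattice problems*, Comm. Math. Phys. 313 (2012).

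[ST] I. M. Sigal, T. Tzaneteas, *Abrikosov vortex lattices at weak magnetic fields*, J. Funct. Anal. 263 (2012).

[Z] S.-C. Zhang, *A unified theory based on SO(5) symmetry of superconductivity and antiferromagnetism*, Science 275 (1997).
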